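# A Stefan–Boltzmann bound on radiative heat transfer at every separation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Stefan–Boltzmann law limits radiative heat transfer (RHT) only across wide gaps, while the known material-independent limits on photon tunneling concern the near field. Starting from the Caroli formula of the non-equilibrium Green's function (NEGF) formalism, we derive a limit that holds at every separation, with retardation treated exactly. For passive, relativistically causal bodies at temperatures $T_1>T_2$ across a planar vacuum gap $d$, the flux obeys
$$\Phi\le\sigma(T_1^4-T_2^4)+0.185\,\frac{k_B^2(T_1^2-T_2^2)}{\hbar d^2}.$$
The bodies may be dissimilar, periodically patterned, magnetic, nonreciprocal and nonlocal. The proof combines a matrix inequality between transmission and phase with two sum rules taken at a fixed evanescent decay constant. We further show that (i) the largest possible excess over the blackbody flux is of order $d^{-2}$ at every gap and every temperature; (ii) a refined form of the bound is asymptotically exact for both narrow and wide gaps; and (iii) the argument extends to passive bodies with stationary non-thermal occupations.

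**Keywords:** Radiative heat transfer, Non-equilibrium Green's function, Sum rules, Causality

## 1. Introduction

Two bodies far apart cannot exchange more heat by radiation than two black bodies do [1]. Once the gap falls below the thermal wavelength $\lambda_T=\hbar c/k_BT$, evanescent waves open further channels and this limit fails [2,3]. The non-equilibrium Green's function (NEGF) formalism treats both regimes together [4]. Liu and Zhu [5] have reviewed how it leads from the Meir–Wingreen current to the Caroli and Polder–Van Hove formulas, and how nonlocal response makes the flux of a given material saturate at contact. These formulas give the flux once the photon self-energies are known. They leave open how large it can be over all self-energies.

Earlier work has answered this question in part. Pendry [6] and Ben-Abdallah and Joulain [7] counted perfectly transmitting channels, which requires a wavevector cutoff. The shape-independent limits of Refs. [8–10] apply frequency by frequency and depend on a material factor that diverges at low loss. Shim *et al* [11] used causality to bound the frequency-integrated flux in terms of a material figure of merit. The closest result is that of Zhang, Monticone and Miller [12]. They obtained the material-independent near-field limit $h\le\beta T/d^2$ on the heat transfer coefficient, with $\beta=3.8\times10^5\ \mathrm{W\,nm^2\,m^{-2}\,K^{-2}}$. It rests on an electrostatic sum rule and has no blackbody term, so it cannot hold at all separations.

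Retardation is the obstacle to a general bound. At fixed wavevector, a channel turns from evanescent to propagating as the frequency rises, and the usual dispersion relations mix the two regimes. We instead hold the *decay constant* fixed. Relativistic causality makes the response analytic along this path, and the result is
$$
\int_0^\infty\frac{d\omega}{\omega}\left[\mathcal T(\omega)-\frac{\omega^2}{2\pi c^2}\right]_+\le\frac{1.525}{d^2}. \tag{1}
$$
Here $\mathcal T$ is the transmission per unit area, $\omega^2/2\pi c^2$ is its blackbody value, and $[x]_+=\max(x,0)$.

Several of our tools are established. The admittance description of RHT appears in Ref. [13], and phase integrals go back to Bode [14]. Analyticity in the forward tube is treated in Refs. [15–17], and complex rapidities are standard in field theory [18]. Matrix phases are developed in Ref. [19]. The halving step in section 2.2.2 is an indefinite-metric counterpart of an inequality of Zhao *et al* [20]. To our knowledge, the sum rules (17) and the resulting bounds at finite separation are new.

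Section 2 derives the spectral bound. Section 3 applies it to the heat flux and examines its sharpness. Section 4 lists open problems, and section 5 concludes.

## 2. Theoretical foundations

We set $c=\epsilon_0=\mu_0=1$ in derivations and use the time dependence $e^{-i\omega t}$. For matrices, $\mathrm{Re}\,A=(A+A^\dagger)/2$ and $\mathrm{Im}\,A=(A-A^\dagger)/2i$.

### 2.1 Surface Self-Energies and the Caroli Formula

#### 2.1.1 Geometry and Heat Current

Body 1 lies in $z\le-d/2$ and body 2 in $z\ge d/2$. They share a lattice in the $xy$ plane, whose period may be arbitrarily large. A *channel* $j$ at Bloch vector $\mathbf k$ consists of a diffraction order $\mathbf q=\mathbf k+\mathbf G$ and a polarization, with tangential unit vector $\mathbf e_p=\mathbf q/q$ or $\mathbf e_s=\hat{\mathbf z}\times\mathbf e_p$.

Let $\mathbf E$ be the tangential electric field and $\mathbf I=\mathbf H\times\hat{\mathbf z}$. The surface admittances are defined by $\mathbf I=Y_2\mathbf E$ at $z=d/2$ and $-\mathbf I=Y_1\mathbf E$ at $z=-d/2$. Eliminating each half-space as a lead gives the self-energy $\Pi^r_\alpha=-i\omega Y_\alpha$ and the spectral function $\Gamma_\alpha=2\omega\,\mathrm{Re}\,Y_\alpha$. The Dyson equation on the two surfaces becomes
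$$D^r=(i\omega\mathsf Y)^{-1},\qquad \mathsf Y=\mathrm{diag}(Y_1,Y_2)+Y_{\rm gap}.$$
In each channel,
$$
Y_{\rm gap}=\frac{y}{\sinh\kappa d}\begin{pmatrix}\cosh\kappa d&-1\\-1&\cosh\kappa d\end{pmatrix},\qquad y_p=\frac{1}{y_s}=-\frac{i\omega}{\kappa},\qquad \kappa^2=q^2-\omega^2 .
$$
This matrix is anti-Hermitian for real $\omega$ and $\mathbf k$.

In local equilibrium the flux per unit area is [4,5]
$$
\Phi=\int_0^\infty\frac{d\omega}{2\pi}\hbar\omega\,(N_1-N_2)\,\mathcal T(\omega),\qquad \mathcal T(\omega)=\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,t(\omega,\mathbf k), \tag{2}
$$
where $N_\alpha$ is the Bose function and
$$
t(\omega,\mathbf k)=\mathrm{Tr}\big[\Gamma_2D^r_{21}\Gamma_1D^{r\dagger}_{21}\big]. \tag{3}
$$
Radiation escaping behind a body is counted as absorbed by that body. Omitting this contribution from $\Gamma_\alpha$ can only lower (3).

#### 2.1.2 Passivity and Relativistic Causality

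We call a body *admissible* if it satisfies two conditions.

**(H1)** Every finite principal block of $Y_{\mathbf G\mathbf G'}(\omega,\mathbf k)$ is holomorphic, with $\mathrm{Re}\,Y>0$, in the forward tube $\mathrm{Im}\,\omega>|\mathrm{Im}\,\mathbf k|$. Real fields produce real responses, so that $Y_{-\mathbf G,-\mathbf G'}(-\omega^*,-\mathbf k^*)=Y_{\mathbf G\mathbf G'}(\omega,\mathbf k)^*$.

**(H2)** The matrix elements are continuous up to real $\mathbf k$ and real $\omega\ne0$. There, $Y$ is bounded and $\mathrm{Re}\,Y$ is coercive in the trace norm of Maxwell theory,
$$\|\mathbf E\|^2=\sum_{\mathbf G}(1+q^2)^{-1/2}\big(|\mathbf E_{\mathbf G}|^2+|\mathbf q\times\mathbf E_{\mathbf G}|^2\big).$$

Translation-invariant bodies have a single order, and (H2) then requires only continuity and $\mathrm{Re}\,Y>0$.

Condition (H1) expresses passivity and the absence of superluminal signals along the surface [15–17]. For nonlocal media it is our hypothesis. For local media it follows from ordinary passivity, as we now show.

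Let $\chi(\omega,\mathbf r)$ be a $6\times6$ susceptibility acting on the full field $F=(\mathbf E,\mathbf H)$. Assume that it is bounded in $\mathbf r$, holomorphic with $\mathrm{Im}(\omega\chi)\ge0$ for $\mathrm{Im}\,\omega>0$, and continuous up to real $\omega\neq0$, uniformly in $\mathbf r$. Reciprocity is not assumed. Poynting's theorem for the periodic part of the field gives the power entering one cell as
$$
\int\Big[\mathrm{Im}\,\omega\,|F|^2+F^\dagger\,\mathrm{Im}(\omega\chi)F-2\,\mathrm{Im}\,\mathbf k\cdot\mathrm{Re}(\mathbf E\times\mathbf H^*)\Big]\ge(\mathrm{Im}\,\omega-|\mathrm{Im}\,\mathbf k|)\int|F|^2 . \tag{4}
$$
The Maxwell operator is thus a skew-adjoint operator plus a bounded holomorphic one with strictly positive real part. It has a holomorphic inverse in the tube, and (4) gives (H1).

Condition (H2) is the usual infinitesimal loss. We add $\delta/(1-i\omega/\omega_0)$, with fixed $\omega_0>0$, to $\chi$ throughout both half-spaces. At real $\omega\neq0$ the absorbed power then controls $\int|F|^2$, hence the $H(\mathrm{curl})$ norm and the trace norm [21]. Our bounds do not depend on $\delta$, so Fatou's lemma carries them to $\delta\to0$.

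#### 2.1.3 Reduction to the Midplane

Retain a finite set $\mathcal G$ of orders, and let $t_{\mathcal G}$ be (3) computed from the corresponding blocks. Section 2.4 removes this truncation.

In vacuum, Maxwell's equations for one order read $\partial_z\mathbf E=-B'\mathbf I$ and $\partial_z\mathbf I=-B\mathbf E$, with
$$
B=-i\omega+\frac{i}{\omega}\mathbf q_\perp\mathbf q_\perp^T,\qquad B'=-i\omega+\frac{i}{\omega}\mathbf q\mathbf q^T,\qquad \mathbf q_\perp=\hat{\mathbf z}\times\mathbf q . \tag{5}
$$
Putting $b=\mathbf q_\perp\cdot\mathbf E/\omega$, we find
$$
\mathrm{Re}(\mathbf E^\dagger B\mathbf E)=\mathrm{Im}\,\omega\,(|\mathbf E|^2+|b|^2)-2\,\mathrm{Re}\big(b\,\mathrm{Im}\,\mathbf q_\perp\cdot\mathbf E^*\big).
$$
This is positive in the tube, and the same holds for $B'$. Each order in the gap therefore absorbs nonnegative power:
$$
-\partial_z\mathrm{Re}(\mathbf E^\dagger\mathbf I)=\mathrm{Re}(\mathbf E^\dagger B\mathbf E)+\mathrm{Re}(\mathbf I^\dagger B'\mathbf I)\ge0 . \tag{6}
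$$

Let $C=\cosh(\kappa d/2)$ and $S=\sinh(\kappa d/2)/\kappa$. Both are entire in $\kappa^2$, and $C^2-S^2BB'=1$. The admittance of body $\alpha$ seen from $z=0$ is
$$
\tilde Y_\alpha=(SB+CY_\alpha)R_\alpha=L_\alpha(SB+Y_\alpha C),
$$
where $R_\alpha=(C+SB'Y_\alpha)^{-1}$ and $L_\alpha=(C+Y_\alpha SB')^{-1}$. The inverses exist because a field with $\mathbf E(0)=0$ delivers no power and must vanish. By (6), $\tilde Y_\alpha$ has positive real part in the tube. It is holomorphic there and continuous up to real $\omega\ne0$.

At real $\omega$ and $\mathbf k$, $B$ and $B'$ are anti-Hermitian, and multiplying out gives
$$\mathrm{Re}\,\tilde Y_\alpha=R_\alpha^\dagger(\mathrm{Re}\,Y_\alpha)R_\alpha=L_\alpha(\mathrm{Re}\,Y_\alpha)L_\alpha^\dagger .$$
A current $\mathbf j$ on surface 1 acts as a current $L_1\mathbf j$ at the midplane, and $\mathbf E(d/2)=R_2\mathbf E(0)$. Hence $(\mathsf Y^{-1})_{21}=R_2(\tilde Y_1+\tilde Y_2)^{-1}L_1$, and
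$$
t_{\mathcal G}=\mathrm{Tr}\big[(\mathrm{Re}\,\tilde Y_2)W^{-1}(\mathrm{Re}\,\tilde Y_1)W^{-\dagger}\big],\qquad W=\tfrac12(\tilde Y_1+\tilde Y_2). \tag{7}
$$

### 2.2 Transmission and Phase: A Matrix Inequality

We probe the system with a fictitious sheet of admittance $2\lambda B$ at $z=0$. This sheet is causal, and it is lossless at real frequencies. We define the *phase of channel $j$* by
$$
\theta_j=|B_{jj}|\int_0^\infty d\lambda\ \mathrm{Re}\,g_j(\lambda),\qquad g_j(\lambda)=\big[(W+\lambda B)^{-1}\big]_{jj}. \tag{8}
$$
For an uncoupled channel, $\theta_j=|\arg(W_{jj}/B_{jj})|$.

Let $f$ be the least concave majorant of $\sin^2\theta$ on $[0,\infty)$. It equals $\gamma\theta$ up to $\theta_*$, then $\sin^2\theta$ up to $\pi/2$, and $1$ beyond. Here
$$
\tan\theta_*=2\theta_*,\qquad\theta_*=1.1655\ldots,\qquad\gamma=\sin2\theta_*=0.7246\ldots
$$
The function $f$ is nondecreasing and subadditive, and $f(\theta)\le\min(1,\gamma\theta)$.

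We shall prove that, at real $\omega>0$ and real $\mathbf k$ with no order on the light line,
$$
t_{\mathcal G}\le\sum_jf(\theta_j). \tag{9}
$$
The matrix $iB$ is real and diagonal in the channel basis, with entries $\omega$ and $(\omega^2-q^2)/\omega$. A diagonal congruence leaves (7) and (8) unchanged and reduces $iB$ to $J=\mathrm{diag}(\pm1)$. Write $A=iW$ in this normalization, so that $\mathrm{Im}\,A>0$ and
$$\theta_j=-\int_0^\infty\mathrm{Im}\,[(A+\lambda J)^{-1}]_{jj}\,d\lambda .$$

#### 2.2.1 Matrix Phases Bound the Transmission

For an $n\times n$ matrix with $\mathrm{Im}\,A>0$, define $0<\varphi_1\le\dots\le\varphi_n<\pi$ by letting $\cot\varphi_i$ be the eigenvalues of $(\mathrm{Im}\,A)^{-1/2}\,\mathrm{Re}\,A\,(\mathrm{Im}\,A)^{-1/2}$. We use three standard facts [19].

- **(a)** The phases are invariant under congruence, and $A$ is congruent to $\mathrm{diag}(e^{i\varphi_i})$.
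- **(b)** The $i$th phase of a principal submatrix is at least $\varphi_i(A)$. This is the min–max principle.
- **(c)** If $P>0$, the eigenvalues of $P^{-1}A$ lie in the upper half-plane and their arguments sum to $\sum_i\varphi_i(A)$. Indeed, both sums equal $\arg\det A$ modulo $2\pi$, are continuous in $A$, and agree at $A=iP$.

To evaluate (7), choose a congruence in which $A=\mathrm{diag}(\cot\varphi_i+i)$. Then $\mathrm{Re}\,\tilde Y_{1,2}=1\pm\Xi$, with $\Xi$ Hermitian and $\|\Xi\|\le1$. The entries of $A^{-1}$ are $a_i=(1-e^{-2i\varphi_i})/2i$. The terms linear in $\Xi$ cancel, leaving
$$
t_{\mathcal G}=\sum_i\Big(1-\sum_l|\Xi_{il}|^2\Big)|a_i|^2+\frac12\sum_{i,l}|\Xi_{il}|^2|a_i-a_l|^2 .
$$
Put $\vartheta_i=\min(\varphi_i,\pi-\varphi_i)$. We have $|a_i|^2\le f(\vartheta_i)$ and
$$|a_i-a_l|^2=\sin^2(\varphi_i-\varphi_l)\le f(\vartheta_i+\vartheta_l)\le f(\vartheta_i)+f(\vartheta_l).$$
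Since $\sum_l|\Xi_{il}|^2\le1$, it follows that
$$
t_{\mathcal G}\le\sum_if(\vartheta_i). \tag{10}
$$

#### 2.2.2 From Matrix Phases to Channel Phases

Let $J$ have $n_+$ positive entries. We first prove a halving inequality. If $\mathrm{Im}\,M>0$ and $\mathrm{Im}(MJM)>0$, then
$$
2\sum_{i\le m}\varphi_i(M)\ge\sum_{i\le m}\varphi_i(MJM),\qquad m\le n_+ . \tag{11}
$$

Write $M=Z\Lambda Z^\dagger$ with $\Lambda=\mathrm{diag}(e^{i\phi_i})$ and $\phi_i=\varphi_i(M)$. Then $MJM$ is congruent to $\Lambda H\Lambda$, where $H=Z^\dagger JZ$. The positive definite matrix $\mathrm{Im}(\Lambda H\Lambda)$ has entries $H_{il}\sin(\phi_i+\phi_l)$, so no $\phi_i$ equals $\pi/2$.

On the indices with $\phi_i<\pi/2$, the matrix
$$\frac1{\sin(\phi_i+\phi_l)}=\frac{1}{\cos\phi_i\cos\phi_l\,(\tan\phi_i+\tan\phi_l)}$$
is a positive semidefinite Cauchy matrix with positive diagonal. By the Schur product theorem, the corresponding block of $H$ is positive definite. In the same way, the block with $\phi_i>\pi/2$ is negative definite. Since $H$ has the inertia of $J$, exactly $n_+$ of the $\phi_i$ lie below $\pi/2$.

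For the leading $m\times m$ blocks we therefore have $P=\Lambda_m^\dagger H_m\Lambda_m>0$, and
$$P^{-1}\Lambda_mH_m\Lambda_m=(H_m\Lambda_m)^{-1}\Lambda_m^2\,(H_m\Lambda_m).$$
By (c), the phases of $\Lambda_mH_m\Lambda_m$ sum to $2\sum_{i\le m}\phi_i$. Fact (b) then gives (11).

The matrix $JA$ has no real eigenvalue, because $\mathrm{Im}(A-\lambda J)>0$ for real $\lambda$. Its principal powers define
$$
A_r=J(JA)^r=\frac{\sin\pi r}{\pi}\int_0^\infty\lambda^{r-1}(J+\lambda A^{-1})^{-1}d\lambda,\qquad0<r<1 .
$$
The integral shows that $\mathrm{Im}\,A_r>0$. Moreover $A_rJA_r=A_{2r}$, with $A_1=A$. Iterating (11) for $r=\frac12,\frac14,\dots$ gives
$$\sum_{i\le m}\varphi_i(A_r)\ge r\sum_{i\le m}\varphi_i(A).$$

Take any set $\mathcal J$ of $m$ channels with $J_{jj}=1$. The corresponding block of $A_r$ is $1+r(J\ln JA)_{\mathcal J\mathcal J}+O(r^2)$. The resolvent formula for the logarithm gives $\mathrm{Im}(J\ln JA)_{jj}=\theta_j$. By (c), the phases of this block sum to $r\sum_{j\in\mathcal J}\theta_j+O(r^2)$. Applying (b) and letting $r\to0$ yields
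$$
\sum_{j\in\mathcal J}\theta_j\ge\sum_{i\le m}\varphi_i(A). \tag{12}
$$

If the increasingly ordered partial sums of one sequence dominate those of another, then so does the sum of any nondecreasing concave function of the entries [22]. Hence
$$\sum_{J_{jj}=1}f(\theta_j)\ge\sum_{i\le n_+}f(\varphi_i).$$
The replacement $(A,J)\to(-A^\dagger,-J)$ preserves each $\theta_j$ and turns the phases into $\pi-\varphi_i$. It gives
$$\sum_{J_{jj}=-1}f(\theta_j)\ge\sum_{i>n_+}f(\pi-\varphi_i).$$
Adding these inequalities and using (10) proves (9).

### 2.3 Beyond the Quasistatic Limit: Sum Rules at Fixed Decay Constant

#### 2.3.1 A Complex Path Inside the Forward Tube

Fix $\kappa>0$, an order $\mathbf G\in\mathcal G$ and a real unit vector $\hat{\mathbf n}$. Let
$$
\omega=\kappa\sinh\eta,\qquad\mathbf k+\mathbf G=\kappa\cosh\eta\ \hat{\mathbf n},\qquad0<\mathrm{Im}\,\eta<\pi . \tag{13}
$$
The frequency covers the upper half-plane. The path stays in the tube, because
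$$\mathrm{Im}\,\omega-|\mathrm{Im}\,\mathbf k|=\kappa\,e^{-|\mathrm{Re}\,\eta|}\sin(\mathrm{Im}\,\eta)>0 .$$
Along this path, order $\mathbf G$ keeps the real decay constant $\kappa$. It splits into two channels with the real basis vectors $\hat{\mathbf n}$ and $\hat{\mathbf z}\times\hat{\mathbf n}$. In each of them $B=\kappa y$ and $B'=\kappa/y$, where $y=y_p$ or $y_s$ has positive real part.

Drive one of these channels, $j$, by solving $(\tilde Y_1+\tilde Y_2+2\lambda B)\mathbf E(0)=2\mathbf e_j$. Put $u=\kappa\lambda$ and $\tau=\tanh(\kappa d/2)$. The amplitude $V(z)$ of that channel satisfies
$$
V''=\kappa^2V\quad(z\ne0),\qquad V(0)=g_j,\qquad\frac{V'(0^-)-V'(0^+)}{\kappa}+2uV(0)=\frac2y .
$$
The supplied power is $2\,\mathrm{Re}\,g_j$. By (H1) and (6), the bodies and all other channels absorb nonnegative shares of it. Keeping only the share of channel $j$,
$$
2\,\mathrm{Re}\,g_j\ge(\mathrm{Re}\,y)\,Q(V,V),\qquad Q(\psi,V)=\frac1\kappa\int_{-d/2}^{d/2}(\psi'^*V'+\kappa^2\psi^*V)\,dz+2u\,\psi(0)^*V(0).
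$$

Introduce the test functions
$$\psi_1=\frac{\cosh\kappa(d/2-|z|)}{\cosh(\kappa d/2)},\qquad\psi_2=\frac{\sinh\kappa(d/2-|z|)}{\sinh(\kappa d/2)}.$$
Integration by parts gives
$$Q(\psi_1,V)=2(u+\tau)g_j,\qquad Q(\psi_1,\psi_1)=2(u+\tau),$$
$$Q(\psi_2,V)=2/y,\qquad Q(\psi_2,\psi_2)=2(u+1/\tau).$$
The Cauchy–Schwarz inequality now yields two estimates that do not depend on the bodies:
$$
\mathrm{Re}\,g_j\ge(u+\tau)\,|g_j|^2\,\mathrm{Re}\,y,\qquad\mathrm{Re}\,g_j\ge\frac{\mathrm{Re}(1/y)}{u+1/\tau}. \tag{14}
$$

#### 2.3.2 The Two Sum Rules

Take $\mathcal G=-\mathcal G$. For each polarization $\varsigma\in\{p,s\}$, let $\bar g_\varsigma$ be the average of $g_j$ over $\mathbf G\in\mathcal G$ and over all directions $\hat{\mathbf n}$, at fixed $\kappa$, $\omega$ and $\lambda$. This average has three properties.

1. It is even in $\sqrt{\kappa^2+\omega^2}$, and hence single-valued and holomorphic for $\mathrm{Im}\,\omega>0$.
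2. Its real part is even in real $\omega$, by the reality condition in (H1).
3. At $\omega=i\kappa$ we have $y_p=y_s=1$ and $\mathbf q=0$. A rotation of $\hat{\mathbf n}$ by $\pi/2$ exchanges the polarizations there, so $\bar g_p=\bar g_s$.

Regard $\bar g_\varsigma$ as a function of $y=y_\varsigma$ in the right half-plane, and define
$$U_\varsigma(y)=\mathrm{Re}\,\bar g_\varsigma-\frac{\mathrm{Re}(1/y)}{u+1/\tau}.$$
The second estimate in (14) makes this harmonic function nonnegative. The first implies, for real $y>0$,
$$
y\,U_\varsigma(y)\le\Delta(u)\equiv\frac1{u+\tau}-\frac1{u+1/\tau}.
$$
The Herglotz representation therefore has no linear term. For $y>0$,
$$
U_\varsigma(y)=\int\frac{y\,d\mu_\varsigma(\nu)}{y^2+\nu^2},\qquad\mu_\varsigma(\mathbb R)=\lim_{y\to\infty}yU_\varsigma(y)\le\Delta(u). \tag{15}
$$
The positive measure $\mu_\varsigma$ has density $\pi^{-1}\mathrm{Re}\,\bar g_\varsigma$ at $y=-i\nu$, $\nu\neq0$.

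Property 3 says that $U_p(1)=U_s(1)$. Consequently
$$
\int\frac{d\mu_p+\nu^2d\mu_s}{1+\nu^2}=\mu_s(\mathbb R),\qquad\int\frac{\nu^2d\mu_p+d\mu_s}{1+\nu^2}=\mu_p(\mathbb R). \tag{16}
$$
On the real frequency axis, $\nu=\omega/\kappa$ for $p$ and $\nu=-\kappa/\omega$ for $s$. In both cases $|d\nu|=|y_\varsigma|\,|d\omega/\omega|$.

Let $\bar\theta(\omega,\kappa)$ be the average of $\theta_j$ over order, direction and polarization. By (8),
$$2\bar\theta=\int_0^\infty du\sum_\varsigma|y_\varsigma|\,\mathrm{Re}\,\bar g_\varsigma .$$
We integrate (16) over $u$, using property 2 and $\int_0^\infty\Delta\,du=2\ln(1/\tau)$. With $c$ restored, the result is
$$
\boxed{\begin{aligned}
\int_0^\infty\frac{d\omega}{\omega}\,\frac{c^2\kappa^2}{c^2\kappa^2+\omega^2}\,\bar\theta&\le\frac\pi2\ln\coth\frac{\kappa d}{2},\\
\int_0^\infty\frac{d\omega}{\omega}\,\frac{\omega^2}{c^2\kappa^2+\omega^2}\,\bar\theta&\le\frac\pi2\ln\coth\frac{\kappa d}{2}.
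\end{aligned}} \tag{17}
$$
The first rule governs the quasistatic region $\omega\ll c\kappa$. The second governs waves near the light line and has no quasistatic counterpart.

#### 2.3.3 Example: Matched Resistive Walls

For $Y_1=Y_2=1$, both polarizations have $W/y=(1+\tau y)/(y+\tau)$. Thus $\bar\theta=\arctan(\nu/\tau)-\arctan(\nu\tau)$, with $\nu=\omega/\kappa$. This function is invariant under $\nu\to1/\nu$, and Frullani's integral gives $\int_0^\infty\bar\theta\,d\nu/\nu=\pi\ln(1/\tau)$. Both rules in (17) are therefore equalities for every $\kappa$ and $d$. Their constants cannot be lowered.

#### 2.3.4 Specialization to Nonmagnetic Media

Suppose that the bodies are local and that $\chi$ acts only on $\mathbf E$. For $\omega=i\xi$ with $0<\xi\le\kappa$, the wavevector in (13) is real and $y_s=\kappa/\xi$.

The power absorbed outside the test sheet is then at least $\int(\xi|\mathbf E|^2+|\nabla\times\mathbf E|^2/\xi)$, taken over the full electric field and all $z$. This form is diagonal in the channels. For an $s$ channel it is
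$$\frac1\xi\int_{-\infty}^{\infty}(|V'|^2+\kappa^2|V|^2)\,dz\ge2y_s|g_j|^2 .$$
The first estimate in (14) thus holds at these points with $\tau$ replaced by 1. With the infinitesimal loss included, the replacement is $1/(1+\delta)$, which has the same limit.

Letting $y_s\to\infty$ in (15) gives $\mu_s(\mathbb R)\le(u+1)^{-1}-(u+1/\tau)^{-1}$. The integral of this expression over $u$ is $\ln(1/\tau)$. For nonmagnetic media, the right side of the **first** rule in (17) is therefore halved.

### 2.4 Derivation of the Spectral Bound

Define the truncated transmission
$$
\mathcal T_{\mathcal G}(\omega)=\frac1{|\mathcal G|}\int_{\mathbb R^2}\frac{d^2k}{(2\pi)^2}\,t_{\mathcal G}(\omega,\mathbf k).
$$
Insert (9), and substitute $\mathbf q=\mathbf k+\mathbf G$ in each term. For $q<\omega$ we use $f\le1$. For $q>\omega$ we use $q\,dq=\kappa\,d\kappa$ and the concavity of $f$. This gives
$$
\mathcal T_{\mathcal G}(\omega)\le\frac{\omega^2}{2\pi}+\frac1\pi\int_0^\infty\kappa\,f\big(\bar\theta(\omega,\kappa)\big)\,d\kappa . \tag{18}
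$$

For translation-invariant bodies, $\mathcal G=\{0\}$ already gives $\mathcal T$. For patterned bodies we must remove the truncation.

Fix $\omega$, and exclude the null set of $\mathbf k$ at which some order has $\sinh\kappa d=0$. By (H2), $\mathsf Y$ is bounded and coercive. Céa's lemma [21] shows that the inverses of its finite blocks converge strongly to $\mathsf Y^{-1}$, uniformly over all $\mathcal G$ containing a growing disc. The quantity $t_{\mathcal G}$ is a squared Hilbert–Schmidt norm, which is lower semicontinuous under strong convergence. For any $t'<t(\omega,\mathbf k)$, we therefore have $t_{\mathcal G}>t'$ whenever $\mathcal G$ contains a sufficiently large disc about the origin.

Now let $\mathcal G$ be the set of orders in a disc whose radius tends to infinity. Bloch periodicity gives
$$
\mathcal T_{\mathcal G}=\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,\frac1{|\mathcal G|}\sum_{\mathbf G_0}t_{\mathcal G+\mathbf G_0}(\omega,\mathbf k).
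$$
Of the shifted sets $\mathcal G+\mathbf G_0$, a number $|\mathcal G|(1-o(1))$ contain any fixed disc. Fatou's lemma gives $\mathcal T\le\liminf\mathcal T_{\mathcal G}$.

For a weight $w(\omega)\ge0$, define
$$
\mathcal B_w(\kappa)=\sup\Big\{\int_0^\infty\frac{d\omega}{\omega}\,w\,f(\theta)\ :\ \theta(\omega)\ge0\text{ satisfies both rules in (17)}\Big\}.
$$
Integrating (18) and applying Fatou's lemma once more, we reach the central result. **For any two admissible bodies, any $d>0$ and any weight $w\ge0$,**
$$
\boxed{\int_0^\infty\frac{d\omega}{\omega}\,w(\omega)\left[\mathcal T(\omega)-\frac{\omega^2}{2\pi c^2}\right]_+\le\frac1\pi\int_0^\infty\kappa\,\mathcal B_w(\kappa)\,d\kappa .} \tag{19}
$$

Adding the two sum rules and using $f\le\gamma\theta$ gives
$$\mathcal B_w\le\pi\gamma\,(\sup w)\ln\coth(\kappa d/2).$$
Since $\int_0^\infty x\ln\coth(x/2)\,dx=\frac74\zeta(3)$, the right side of (19) is at most $\frac74\gamma\zeta(3)\,(\sup w)/d^2$. The constant is $1.524\ldots$, and the choice $w=1$ proves (1).

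## 3. Limits on RHT Derived from the Sum Rules

### 3.1 From the Near Field to the Far Field: A Single Bound on the Flux

From now on take $w=\hbar\omega^2(N_1-N_2)$, and write $\Phi_{\rm bb}=\sigma(T_1^4-T_2^4)$. Equations (2) and (19) give the refined bound
$$
\Phi\le\Phi_+(d)\equiv\Phi_{\rm bb}+\frac1{2\pi^2}\int_0^\infty\kappa\,\mathcal B_w(\kappa)\,d\kappa . \tag{20}
$$

For a closed form, note that
$$\hbar\omega^2\,\partial_TN\le m_*\frac{k_B^2T}{\hbar},\qquad m_*=\max_{x>0}\frac{x^3e^x}{(e^x-1)^2}=1.523\ldots$$
Integration over temperature gives $\sup w\le m_*k_B^2(T_1^2-T_2^2)/2\hbar$. Hence
$$
\boxed{\Phi\le\sigma(T_1^4-T_2^4)+C_0\,\frac{k_B^2(T_1^2-T_2^2)}{\hbar d^2},\qquad C_0=\frac{7\gamma\,\zeta(3)\,m_*}{16\pi}<0.185 .} \tag{21}
$$
For local nonmagnetic bodies, section 2.3.4 replaces $C_0$ by $\frac34C_0<0.139$.

In linear response, (21) becomes
$$
\frac{h}{4\sigma T^3}\le1+0.562\left(\frac{\lambda_T}{d}\right)^2 . \tag{22}
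$$
At 300 K the right side is below $1+(5.73\ \mu\mathrm m/d)^2$. No admissible pair can beat the blackbody value by 1% across a 60 μm gap.

Equation (1) also limits spectrally selective devices. If $\mathcal T$ exceeds its blackbody value by at least $\delta\mathcal T$ throughout a band $[\omega_1,\omega_2]$, then $\delta\mathcal T\,\ln(\omega_2/\omega_1)\le1.525/d^2$.

### 3.2 The Super-Planckian Excess: Order $d^{-2}$ at Every Gap

Let $\Phi_{\max}(d)$ be the supremum of the flux over admissible pairs. One might expect $\Phi_{\max}-\Phi_{\rm bb}$ to fall faster than $d^{-2}$ in the far field. Two transparent half-spaces with constant permittivity $\epsilon>1$ show that it does not.

Put $v=(\epsilon-1)\omega^2d^2$ and $x^2=(\omega^2-q^2)d^2$. The Polder–Van Hove transmission for $s$ waves is
$$
t_s=\frac1{1+X},\qquad X=\frac{v^2}{4(v+x^2)}\,\frac{\sin^2x}{x^2},\qquad x^2>-v,
$$
and the wavevector measure is $d(x^2)/4\pi d^2$.

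For propagating waves, $t_p\ge t_s$. To see this, let $\varrho_s$ and $\varrho_p$ be the ratios of the medium admittance to the vacuum admittance. Each transmission decreases with $|\ln\varrho|$. We have $\varrho_s\varrho_p=\epsilon\ge1$ and $\varrho_p\le\varrho_s$, so $|\ln\varrho_p|\le\ln\varrho_s$. Using $v+x^2\ge2x\sqrt v$, each polarization loses at most
$$\int_0^\infty X\,d(x^2)\le\frac\pi8v^{3/2}.$$

For evanescent waves with $v\le1$,
$$1-t_s\le\frac{\sqrt X}2\le\frac{v\sinh1}{4\sqrt{v+x^2}} .$$
The gain $\int_{-v}^0t_s\,d(x^2)$ is therefore at least $v-v^{3/2}$. This last inequality is trivially true for $v>1$ as well. Discarding the evanescent $p$ waves, we obtain at all frequencies
$$
\mathcal T-\frac{\omega^2}{2\pi}\ge\frac{v-2v^{3/2}}{4\pi d^2}.
$$

Choose $\epsilon-1=(a\lambda_{T_1}/d)^2$, so that $v=(a\hbar\omega/k_BT_1)^2$. The Bose integrals, together with $T_1^5-T_2^5\le\frac54T_1(T_1^4-T_2^4)$, give
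$$
\Phi-\Phi_{\rm bb}\ge\frac{k_B^2(T_1^4-T_2^4)}{8\pi^2\hbar d^2T_1^2}\,a^2\left(\frac{\pi^4}{15}-60\,\zeta(5)\,a\right).
$$
Setting $a=0.07$ and combining with (21), we find for **all** $d>0$ and $T_1>T_2$
$$
10^{-4}\le\frac{\hbar d^2\,[\Phi_{\max}(d)-\Phi_{\rm bb}]}{k_B^2(T_1^2-T_2^2)}\le0.185 . \tag{23}
$$
The lower constant is crude, but it is uniform. It fixes the dependence of the largest excess on gap and temperature, up to a bounded factor.

### 3.3 Asymptotic Exactness: Narrow and Wide Gaps

We now show that $\Phi_{\max}/\Phi_+\to1$ both as $d\to\infty$ and as $d\to0$, at fixed temperatures. The first limit is immediate, since $\Phi_{\rm bb}\le\Phi_{\max}\le\Phi_+=\Phi_{\rm bb}+O(d^{-2})$.

For the second limit, let $\mathcal B^0(x)$ be the supremum of $\int wf(\theta)\,d\omega/\omega$ under the single constraint
$$\int_0^\infty\theta\,\frac{d\omega}\omega\le\frac\pi2\ln\coth\frac x2 ,$$
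and set $K=(2\pi^2)^{-1}\int_0^\infty x\,\mathcal B^0(x)\,dx$. The function $\mathcal B^0$ is concave in the right side of its constraint, and hence continuous.

Suppose $\theta$ obeys (17) at $\kappa=x/d$. Cut it off at a frequency $\Omega$ and divide it by $1+\Omega^2d^2/x^2$. The result obeys the single constraint, so concavity gives
$$
\mathcal B_w(x/d)\le\Big(1+\frac{\Omega^2d^2}{x^2}\Big)\mathcal B^0(x)+\int_\Omega^\infty w\,\frac{d\omega}{\omega}.
$$
By dominated convergence, $\limsup_{d\to0}d^2\Phi_+\le K$. We construct bodies approaching this value in three steps.

**Step 1: one wavevector.** Fix $x$ and put $\tau=\tanh(x/2)$. Call $\Upsilon(\omega)$ positive-real if it is holomorphic with $\mathrm{Re}\,\Upsilon\ge0$ for $\mathrm{Im}\,\omega>0$ and obeys the reality condition. For such a function define
$$
z_0=1+\frac{ix\Upsilon}{\omega},\qquad\mathcal Y=\frac{z_0+\tau}{1+\tau z_0},\qquad\mathcal P(x,\Upsilon)=\int_0^\infty\frac{d\omega}{\omega}\,w\sin^2(\arg\mathcal Y). \tag{24}
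$$
We set the integrand to zero where $\mathcal Y=0$ or $\infty$, which makes it lower semicontinuous in $\mathcal Y$.

The value $\mathcal B^0(x)$ is approached by $\int w\sin^2\theta\,d\omega/\omega$ with smooth, compactly supported $\theta\in[0,\pi/2]$ that satisfy the constraint strictly. To see this, approximate a near-optimal profile by a step function. Replace each value below $\theta_*$ by a rapid alternation between $0$ and $\theta_*$ with the same mean, and then smooth the result.

For such a $\theta$, choose
$$
\mathcal Y(\omega)=\exp\left[\frac2\pi\int_0^\infty\frac{\omega'\theta(\omega')\,d\omega'}{\omega'^2-\omega^2}\right].
$$
Its phase on the positive real axis is $\theta$. It has $\mathrm{Im}\,\mathcal Y\ge0$ when $\mathrm{Im}\,\omega^2>0$, and $1\le\mathcal Y<1/\tau$ when $\omega^2\le0$. Therefore $z_0-1$, with $z_0=(\mathcal Y-\tau)/(1-\tau\mathcal Y)$, is a Stieltjes function of $\omega^2$. It follows that $\Upsilon=-i\omega(z_0-1)/x$ is positive-real. Thus $\mathcal P$ can be brought arbitrarily close to $\mathcal B^0(x)$.

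**Step 2: all wavevectors, with relativistic causality.** By Fatou's lemma, $\mathcal P$ is lower semicontinuous in $x$. A compact range $x_-\le|\mathbf x|\le x_+$ in the plane can therefore be split into finitely many annuli $\mathcal A_l$, on each of which one function $\Upsilon_l$ comes within any prescribed tolerance of $\mathcal B^0$.

Let $F_R\ge0$ be an even approximate identity on $\mathbb R^2$ whose Fourier transform is supported in a disc of radius $R$. For $0<\rho<1$, define
$$
\mathcal S(\omega,\mathbf q)=\rho\,e^{iR\omega d}\sum_l\frac{1-\Upsilon_l(\omega)}{1+\Upsilon_l(\omega)}\,(1_{\mathcal A_l}*F_R)(d\,\mathbf q),\qquad\hat\Upsilon=\frac{1-\mathcal S}{1+\mathcal S}.
$$
The sum is entire of exponential type at most $Rd$ in $\mathbf q$, and is bounded by 1 for real $\mathbf q$. The Phragmén–Lindelöf theorem bounds it by $e^{Rd|\mathrm{Im}\,\mathbf q|}$. The delay factor compensates for this growth, so $|\mathcal S|\le\rho$ and $\mathrm{Re}\,\hat\Upsilon>0$ throughout the tube.

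Let each body consist of an electric sheet and a magnetic sheet, backed by a vacuum half-space of admittance $Y_0$:
$$
Y_1=Y_2=d\,\hat\Upsilon+\big(d\,\hat\Upsilon+Y_0^{-1}\big)^{-1}.
$$
Sums and inverses preserve holomorphy and a positive real part, so these bodies satisfy (H1). Continuity on the real axis follows from the smoothness of $\theta$ and from $\rho<1$.

**Step 3: the limit.** Let $d\to0$ at fixed $\omega$ and $\mathbf x=d\,\mathbf q$. Then $Y_p/y_p\to z_0$ and $Y_s/y_s\to1/z_0$, where $z_0$ is formed from the limit of $\hat\Upsilon$. The normalized midplane admittances tend to $\mathcal Y$ and $1/\mathcal Y$. By (7), both transmissions tend to $\sin^2(\arg\mathcal Y)$.

We apply Fatou's lemma as $d\to0$, and again as $R\to\infty$ and $\rho\to1$. Shrinking the tolerance and enlarging $[x_-,x_+]$ then gives $\liminf_{d\to0}d^2\Phi_{\max}\ge K$. This proves the claim.

Only the first sum rule survives in this limit, so $K\le\frac12C_0k_B^2(T_1^2-T_2^2)/\hbar$. For nonmagnetic bodies the upper bound is halved again. Expressed as upper bounds on $\limsup_{d\to0}hd^2/T$, these values are $3.4\times10^5$ and $1.7\times10^5\ \mathrm{W\,nm^2\,m^{-2}\,K^{-2}}$, respectively. Both lie below the value $3.8\times10^5$ of Ref. [12].

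### 3.4 Beyond Local Equilibrium: Non-Thermal Occupations

The spectral bound involves only retarded self-energies, so it does not require the fluctuation–dissipation theorem. Consider a stationary state with admissible $\Pi^r_\alpha$ and independent sources $n_\alpha=i\Pi^<_\alpha$. The Meir–Wingreen formula and the Keldysh equation [4,5] give the net photon flow at each $\omega$ and $\mathbf k$ as
$$
\mathrm{Tr}\big[\Gamma_2D^rn_1D^a\big]-\mathrm{Tr}\big[\Gamma_1D^rn_2D^a\big].
$$

Suppose that $n_1\le N_1(\omega)\Gamma_1$ and $n_2\ge N_2(\omega)\Gamma_2$ for some functions $N_1\ge N_2\ge0$. The two Caroli traces of a two-terminal system are equal even without reciprocity, because
$$D^r(\Gamma_1+\Gamma_2)D^a=D^a(\Gamma_1+\Gamma_2)D^r .$$
The flow is therefore at most $(N_1-N_2)\,t$, and (19) gives
$$
\Phi\le\int_0^\infty\frac{\hbar\omega^3(N_1-N_2)}{4\pi^2c^2}\,d\omega+\frac{0.243}{d^2}\,\sup_\omega\big[\hbar\omega^2(N_1-N_2)\big]. \tag{25}
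$$
This covers hot carriers and biased emitters below inversion, provided their response is admissible. It also shows that (21) holds for nonuniform temperatures, with $T_1$ the highest temperature in body 1 and $T_2$ the lowest in body 2.

## 4. Outlook and Future Perspectives

Several questions remain open.

1. **The Exact Optimum at Intermediate Gaps.** We have not determined $\Phi_{\max}$ at finite $d$, nor the best coefficient of its far-field excess. The constants in (23) differ by three orders of magnitude. Equation (17) uses analyticity for one $\kappa$ at a time, and relations between different $\kappa$ may tighten (20).

2. **Material Realization.** The sheets of section 3.3 are admissible, but they are nonlocal and magnetic. We do not claim that an available material approaches them.

3. **Gain, Modulation and Correlations.** Negative Landau damping violates passivity, and Floquet driving couples different frequencies. Both lie outside our hypotheses, as do electron tunneling and correlations that invalidate additive self-energies. Nonrelativistic lattice models satisfy (H1) only to the extent that their superluminal tails are negligible.

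## 5. Conclusion

Passivity and relativistic causality limit the logarithmic bandwidth over which each evanescent wave can carry heat. Applied to the Caroli formula, they show that the flux across a planar vacuum gap exceeds the Stefan–Boltzmann value by at most $0.185\,k_B^2(T_1^2-T_2^2)/\hbar d^2$. This holds at every separation and for any periodic pattern, with no material parameter and no cutoff. The excess term has the correct order at every gap, and the refined bound (20) becomes exact in both limits.
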